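# Detecting any number of rotational states in a molecule microscope with the light of the discarded atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microscopes for ultracold bialkali molecules resolve at most two rotational states per shot, because the state is recorded by the species of the atom kept for imaging. Here we propose and analyse a sequence that resolves any number of states. The states are dissociated in turn. One atom from each molecule gives a brief flash in the camera frame assigned to its state, while its partner is kept and later marks the site. We prove two bounds on the probability of a wrong label. The first includes recoil heating and escape from the site. The second holds at every filling, including lattices spaced below the Sparrow limit. For isolated RbCs molecules, measured efficiencies and stated design parameters give mean mapping fidelities of 88%, 86% and 83% for two, three and four states, against 84% reported for two. We also prove that a global readout with $s$ labels determines all $k$-site spin–density correlations of $d$-level molecules exactly when $s\ge\min(k,d^2)$. The work is theoretical, and the fidelities are predictions.

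## Introduction

The rotational ladder of a polar molecule can encode large spins and synthetic dimensions [1,2]. Lattices of molecules also contain vacancies at unknown positions. A complete snapshot must therefore give both the occupation and the rotational state of every site.

The first molecule microscope detected one rotational state per shot [3]. Following a proposal by Covey et al. [4], Mortlock et al. detected two states of RbCs by keeping the Rb atom from one and the Cs atom from the other [5]. Their mapping fidelity for an isolated molecule was 84(2)%. A diatomic molecule offers only two such tags, and we know of no molecule microscope that has exceeded this number (see the review [6]). A recent experiment with an eight-site synthetic lattice measured one chosen state per shot [7].

Optical tweezers allow other approaches. The atoms from each state can be moved to separate storage traps [8,9], which a static lattice does not provide. Closest to our work, Picard et al. dissociated two states of NaCs in turn, ejected the Na atom and imaged the Cs atom at high magnetic field [10]. They noted that sequential detection should extend to lattices. Each of their images must establish by itself whether a trap is occupied, which becomes costly when neighbouring images overlap.

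For atoms, ten spin states of Sr have been resolved by sequential imaging [11], and microsecond imaging without cooling is established [12,13]. Martinez-Dorantes et al. used known atom positions to interpret overlapping state-dependent fluorescence [14].

Here we divide the measurement between the two atoms of the molecule. The retained atom gives the occupation through a long, laser-cooled exposure. The discarded atom only has to show in which round the molecule was dissociated. We bound the error of this assignment, estimate the overall fidelity, and determine which correlations the extra labels make accessible.

## Results

### Detection Sequence

We consider the apparatus of Ref. [5]. RbCs molecules are pinned in a square lattice of spacing $a=752$ nm and viewed with numerical aperture 0.7 along a 181.6 G magnetic field. To read states $|1\rangle,\dots,|s\rangle$, we apply the following round for $j=1,\dots,s$.

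1. Microwave pulses transfer $|j\rangle$ to the rotational ground state.
2. Reverse stimulated Raman adiabatic passage (STIRAP) and a field ramp convert these molecules to Rb–Cs pairs.
3. The Cs atom is optically pumped to $(F,m_F)=(4,4)$. The lattice is briefly deepened, and the cycling transition is driven for about 30 μs. The fluorescence is recorded in frame $j$.
4. The usual removal pulse ejects the Cs atom while the camera is gated off.

After the last round, the Rb atoms are imaged with polarisation gradient cooling. Each site holding a Rb atom receives the label of the frame with the largest signal at that site. Other sites are reported as empty.

In Ref. [5], the Rb atoms from the first dissociation must be protected from a later Rb removal pulse, which takes two microwave adiabatic passages. Our sequence never removes Rb, so both passages disappear. The additions are a pumping frequency, two counter-propagating flash beams in the lattice plane, and a low-noise camera that takes one frame per round.

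We assume that molecules and Rb atoms stay on their sites when the lattice is lowered for STIRAP. This is appropriate for ground-band samples [15], for which tunnelling is slow compared with the 0.1 ms window.

### Labelling an Isolated Molecule

The flash heats the Cs atom, which may leave its site before scattering enough light. We describe this with a classical recoil model, defined in Methods. Its parameters are:

- the number $N_\gamma$ of scattering events;
- a lower bound $\eta$ on the probability that a photon emitted within the site is counted in an aperture around it;
- the mean number $b$ of Poisson background counts in the aperture per frame;
- the initial in-plane energy $R_0^2E_r$ and the lattice depth $U=R_U^2E_r$, where $E_r$ is the photon recoil energy and $R_0<R_U$;
- bounds $g_0$ and $\kappa$ on the size and mean square of a kick, in units of the photon momentum.

**Theorem 1.** *Choose $0<z<1$ and $t>0$ such that $\kappa(e^{g_0t}-1-g_0t)/g_0^2\le\eta(1-z)$. In the recoil model, the probability $\epsilon$ that the correct frame does not have strictly the largest count satisfies*

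$$
\epsilon\le(s-1)\,e^{b(1-z)^2/z}\left[e^{-\eta N_\gamma(1-z)}+\frac{\cosh tR_0}{\cosh tR_U}\right].\tag{1}
$$

The first term describes shot noise and the second describes early escape. The atom need not survive the flash, because its partner records the site.

Our design values are $N_\gamma=400$, $\eta=0.05$, $b=1$, $R_0=10$, $R_U=55$, $g_0=3$ and $\kappa=2$ (see Methods). They correspond to 20 counts from an atom that stays trapped, an initial energy of $k_B\times10$ μK and a depth of $k_B\times300$ μK.

Take $z=0.4$ and $t=0.159$. The condition of the theorem reads $0.0298\le0.03$. The prefactor is $e^{0.9}=2.46$, and the terms in brackets are $6.1\times10^{-6}$ and $8.13\times10^{-4}$. Hence

$$
\epsilon\le 2.1\times10^{-3}\,(s-1).\tag{2}
$$

### Mapping Fidelity

We use the figure of merit of Ref. [5], the probability that an isolated molecule is mapped to the correct label. As in that budget, we omit errors in the molecular microwave pulses and in the final occupation image. For state $j$,

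$$
F_j=\eta_{\rm STIRAP}\,(\eta_{\rm hold}\eta_{\rm Stokes})^{j-1}\,\eta_{\rm pair}\,\eta_{\rm cyc}\,(1-\epsilon).\tag{3}
$$

Reference [5] measured $\eta_{\rm STIRAP}=0.95(1)$. It also measured the survival of a waiting molecule during one round, $\eta_{\rm hold}=0.97(1)$, and during one STIRAP pulse, $\eta_{\rm Stokes}=0.97(1)$. We assume that these values apply to every round and rotational state.

Two factors are new. The atoms share a site during the flash, and Ref. [5] estimates about 1 ms between their collisions. Counting every collision as a failure gives $\eta_{\rm pair}=e^{-0.03}=0.97$. Leakage from the cycling transition is about 0.7% (see Methods), and we take $\eta_{\rm cyc}=0.99$.

| Scheme | States | First state | Last state | Mean |
|---|---|---|---|---|
| Species tagging [5] | 2 | 0.84(2) | 0.84(2) | 0.84 |
| Eq. (3) | 2 | 0.91 | 0.86 | 0.88 |
| Eq. (3) | 3 | 0.91 | 0.80 | 0.86 |
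| Eq. (3) | 4 | 0.91 | 0.76 | 0.83 |
| Eq. (3) | 8 | 0.90 | 0.59 | 0.73 |

Three or four states can thus be read at about the mean fidelity previously reached for two. The least certain input is the collision time, which a deeper lattice may shorten. The three-state mean stays above 0.84 for collision times longer than about 0.6 ms.

A smaller gain is available within species tagging itself. In Ref. [5], the adiabatic passage has efficiency 0.94 at high field and 0.98 at low field, but changing the field takes long enough to lose molecules. The second passage, however, occurs after the last molecule has been dissociated. Performing the first at high field and the second at low field gives $0.95\times0.94\times0.98=0.875$ and $0.95\times0.98\times0.97^2=0.876$ for the two states, with no new hardware.

### Labelling at Arbitrary Filling

In a dense sample the flashes overlap, so aperture counts must be replaced by weighted sums. We now measure lengths in units of $a$ and use the standard Poisson imaging model. The frames are independent Poisson processes, and frame $j$ has intensity

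$$
\lambda_j(x)=\beta+\sum_{m:\,\ell_m=j}n_m\,p(x-m).
$$

Here $m$ runs over sites that flash, $\ell_m$ is the true label, $n_m\le n$ is the mean count, and $\beta$ is the background per unit cell. The normalised, symmetric point-spread function $p$ includes motional blur. We assume that its Fourier transform $H$ is positive on the Brillouin zone $B=[-\pi,\pi]^2$, and define

$$
w(x)=\int_B\frac{e^{iq\cdot x}}{H(q)}\frac{d^2q}{4\pi^2},\qquad
V=\int_B\frac{1}{H(q)^2}\frac{d^2q}{4\pi^2},\qquad
P=\sup_x\sum_{m\in\mathbb Z^2}p(x-m).
$$

The function $w$ is the usual inverse filter. For a marked site $i$, we sum $w(x-i)$ over the photons in each frame, subtract the mean background, and choose the largest score.

**Theorem 2.** *For every finite occupation pattern and every assignment of states, a marked site with $n_i=n$ is mislabelled with probability*

$$
\epsilon\le(s-1)\exp\left[-\frac{n^2}{2V(Pn+2\beta)+\tfrac23 n\sqrt V}\right].\tag{4}
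$$

The bound does not depend on the size or filling of the sample. It also holds if neighbouring flashes are cut short or neighbouring markers are lost.

Reference [5] reports an Airy radius of 1.04 μm for Cs, which puts its lattice below the Sparrow limit. For this Airy function we show in Methods that $P=1$ and $V<9$. With negligible background,

$$
\epsilon\le(s-1)\,e^{-n/20}.\tag{5}
$$

About 115 counts therefore give a four-state label error below 1%, even at unit filling.

The marker is useful here because it guarantees that one frame contains a flash. We can then compare frames, whose mean scores differ by $n$. Without it, each score must be compared with a threshold at $n/2$, and the same analysis gives the exponent $n/76$ in place of $n/20$.

### Correlations That Need More Than Two Labels

One might hope to replace the extra labels by repeating a two-label experiment with different microwave pulses. We now determine exactly when this is possible.

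Let each site be empty or hold one molecule with state space $\mathbb C^d$. A *global $s$-label readout* applies the same measurement to every site. Its labels correspond to positive operators $E_1,\dots,E_s$ on $\mathbb C^d$ with $\sum_jE_j\le1$. The remaining outcome, no signal, includes empty sites and lost molecules. The operators may change from shot to shot, even adaptively.

A *$k$-site spin–density correlation* is the expectation of a product of Hermitian operators on at most $k$ sites, each vanishing on the empty state.

**Theorem 3.** *Global $s$-label readouts determine all $k$-site spin–density correlations of all states if and only if $s\ge\min(k,d^2)$. For $s\ge d^2$, one fixed setting determines them for every $k$.*

The sufficient measurements use only microwave transfers to spare rotational levels and one dissociation per label. Such use of spare levels is known for ions and superconducting qubits [16,17]. Van Kirk et al. studied what global rotations followed by projective readout can measure [18]. Theorem 3 allows all single-site measurements and identifies the number of labels as the remaining restriction.

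For $k=2$, the theorem extends the existing two-species readout. With spare levels it can measure every pair correlation for any $d$. This includes the spin current $\boldsymbol\sigma_1\times\boldsymbol\sigma_2$, which a common projective measurement of two spins misses.

For $k=3$, two labels are insufficient. Let $\chi=\boldsymbol\sigma_1\cdot(\boldsymbol\sigma_2\times\boldsymbol\sigma_3)$ be the scalar chirality, whose eigenvalues are $0$ and $\pm2\sqrt3$. The three-molecule states

$$
\rho_\pm=\frac18\left(1\pm\frac{\chi}{2\sqrt3}\right)
$$

have $\langle\chi\rangle=\pm\sqrt3$, yet they give identical image statistics in every global two-label readout. Three labels distinguish them.

Four labels determine every spin-1/2 correlation in a single setting. If losses are calibrated and label errors are neglected, a product of Pauli or density operators on $k$ sites has an unbiased estimator with variance at most $(3/\min_jF_j)^k$ per shot. For the four-state entry in the table, this is below $4^k$.

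## Discussion

We have given a sequence that removes the two-state limit of molecule microscopy. It needs neither atom transport nor microwave transfer of the atoms. Within the stated models, the label error is controlled both for a recoiling atom and in a dense lattice. The extra labels reveal correlations that no amount of global two-label data can recover. Site-dependent rotations, such as field gradients [19], are an alternative way to evade Theorem 3, but they do not increase the number of states resolved in one shot.

The theorems are exact within their models, but the sequence has not been demonstrated, and three limits should be stated.

First, the tabulated fidelities apply to isolated molecules. The guarantee at unit filling needs five to six times the design count. With 10% detection efficiency, this means about 1100 scattered photons, 175 μK of mean recoil heating and roughly 8% collision loss. It also requires a correspondingly deeper lattice.

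Second, $V$ is sensitive to blur. Our value uses the central Airy radius of Ref. [5]. The broader Gaussian fit in its supplement would give a far larger value, so $H$ must be measured for the flashes themselves.

Third, in a hot sample such as the 5 μK gas of Ref. [5], a marker can hop between rounds. Our bounds do not cover that case.

For large $s$, the main cost is the 6% loss of waiting molecules per round. Any reduction in trap-light or Stokes scattering therefore increases the useful number of states directly. The same division of tasks should apply to other bialkali molecules.

## Methods

**Recoil model.** Between scattering events, the Cs atom moves classically in a static in-plane potential $\Phi\ge0$, with $\Phi\ge U$ on the boundary of its cell. It cannot leave the cell while its energy $E$ is below $U$. Write $R=\sqrt{E/E_r}$.

Each event changes the in-plane momentum by $\hbar k_Lg$, where $k_L$ is the optical wavenumber. It also produces a count $D\in\{0,1\}$ in the aperture. While $E<U$, we assume that, conditional on the past,

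$$
\Pr(D=1)\ge\eta,\qquad \mathbb E[g\mid D]=0,\qquad |g|\le g_0,\qquad \mathbb E|g|^2\le\kappa .
$$

The second condition describes absorption from either beam with equal probability and an azimuthally symmetric collection cone. Nothing is assumed after the energy reaches $U$. Background counts are independent of the atom and of one another.

**Proof of Theorem 1.** Form the three-component vector

$$
X=\left(\frac{p_x}{\hbar k_L},\ \frac{p_y}{\hbar k_L},\ \sqrt{\Phi/E_r}\right).
$$

Its length is $R$, which is conserved between events. A kick sends $X$ to $X+g$.

We adapt an inequality of Pinelis [20]. Put $u(y)=|X+yg|$ and $f(y)=\cosh tu(y)$ for $0\le y\le1$. The function $f$ is smooth. Where $u>0$ we have $u''\ge0$ and $u'^2+uu''=|g|^2$. Using $\sinh tu\le tu\cosh tu$, we obtain

$$
f''=t^2u'^2\cosh tu+tu''\sinh tu\le t^2|g|^2\cosh tu\le t^2|g|^2e^{ty|g|}\cosh tR .
$$

The final bound extends to $u=0$ by continuity. Integrating twice gives

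$$
f(1)\le f'(0)+\cosh(tR)\left[1+\left(e^{t|g|}-1-t|g|\right)\right].
$$

Multiply by $z^D\le1$ and take the conditional expectation. The term $f'(0)$ is linear in $g$, so its contribution vanishes. Since $(e^y-1-y)/y^2$ increases with $y$, the new length $R'$ obeys

$$
\mathbb E[z^D\cosh tR']\le\cosh(tR)\left[1-\eta(1-z)+\frac{\kappa(e^{g_0t}-1-g_0t)}{g_0^2}\right]\le\cosh tR.
$$

Let $K_r$ be the count after $r$ events, and let $\tau$ be the first event after which $E\ge U$. We have shown that $z^{K_r}\cosh tR_r$, stopped at $\min(\tau,N_\gamma)$, is a nonnegative supermartingale. Optional stopping gives

$$
\mathbb E[z^{K_\tau};\,\tau\le N_\gamma]\le\frac{\cosh tR_0}{\cosh tR_U}.
$$

Conditioning on one event at a time also gives

$$
\mathbb E[z^{K_{N_\gamma}};\,\tau>N_\gamma]\le[1-\eta(1-z)]^{N_\gamma}\le e^{-\eta N_\gamma(1-z)}.
$$

Counts after $\tau$ can only reduce $z^K$, where $K$ is the total signal count. Thus $\mathbb E z^K$ is at most the bracket in Eq. (1).

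A given wrong frame wins or ties only if $K+B_1-B_2\le0$, where $B_1$ and $B_2$ are the two background counts. By Markov's inequality, this has probability at most

$$
\mathbb E z^{K+B_1-B_2}=e^{b(z+1/z-2)}\,\mathbb E z^K.
$$

Summing over the $s-1$ wrong frames proves Eq. (1). ∎

**Flash parameters.** For the Cs $D_2$ line, $\Gamma=2\pi\times5.23$ MHz and $E_r=k_B\times99$ nK [21]. The two beams are polarised in the lattice plane and alternated rapidly, as in Ref. [13]. With saturation parameter $S=5$ in the $\sigma^+$ component, the scattering rate is $(\Gamma/2)S/(1+S)=1.37\times10^7\ \mathrm{s^{-1}}$. Four hundred events take 29 μs.

The emission pattern is $3(1+\cos^2\theta)/16\pi$. The objective collects the fraction

$$
\frac38\left[(1-c)+\frac{1-c^3}{3}\right]=0.187,\qquad c=\sqrt{1-0.7^2}.
$$

Our value $\eta=0.05$ therefore requires 27% for the product of transmission, quantum efficiency and aperture acceptance. The vertical recoil walk is about 0.75 μm rms, so an aperture of radius about 3 μm is suitable.

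Absorption and emission alone give $g_0=2$ and $\kappa=1+3/5$. We use $g_0=3$ and $\kappa=2$ as an allowance for dipole-force fluctuations [22], which the model does not treat explicitly. For scale, a difference $\Delta U=k_B\times300$ μK between ground and excited depths gives an impulse of at most $\pi\Delta U/(a\Gamma)\approx0.7\hbar k_L$ in one lifetime.

The depth $U$ is the average over the ground and excited states. Our value is 9400 lattice recoil energies for Cs, whereas Ref. [5] quotes more than 4000 during imaging. Strobing the lattice and flash in antiphase [10] would remove the excited-state potential, at the cost of a longer flash.

**Leakage from the cycling transition.** The flash has equal $\sigma^+$ and $\sigma^-$ intensities. The $\sigma^-$ component couples the stretched ground state to $|m_J,m_I\rangle=|-\tfrac12,\tfrac72\rangle$ with relative strength $1/3$.

We use the hyperfine constant $A=50.3$ MHz and $g_J\mu_BB/h=339$ MHz, and neglect the small quadrupole term [21]. In the basis $|\tfrac32,\tfrac32\rangle$, $|\tfrac12,\tfrac52\rangle$, $|-\tfrac12,\tfrac72\rangle$, the detuning matrix is

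$$
\Delta=\begin{pmatrix}3A&-3A&0\\-3A&339+4A&-\sqrt7A\\0&-\sqrt7A&678+7A\end{pmatrix}\ \mathrm{MHz}.
$$

The solution of $\Delta\xi=(0,0,1)^T$ is $\xi=1.016\times10^{-3}(0.342,\,0.342,\,1)^T\ \mathrm{MHz^{-1}}$.

To leading order, the off-resonant excited population is at most $S(\Gamma/2\pi)^2|\xi|^2/24$. The resonant population is $S/[2(1+S)]$. Their ratio is

$$
(1+S)(\Gamma/2\pi)^2|\xi|^2/12=1.7\times10^{-5}.
$$

Treating every off-resonant event as a failure gives 0.7% for 400 photons.

**Proof of Theorem 2.** Translate the target site to the origin. Parseval's identity and the Cauchy–Schwarz inequality give

$$
\int w(x)p(x-m)\,d^2x=\delta_{m0},\qquad \int w^2\,d^2x=V,\qquad |w|\le\sqrt V.
$$

Let $Y$ be the score of the correct frame $\ell$ minus that of a wrong frame $j$. The background-subtracted sums converge in mean square because $w$ is square integrable. The first identity gives $\mathbb EY=n$, whatever the other sites contain.

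Each molecule contributes to only one frame, so $\lambda_\ell+\lambda_j\le Pn+2\beta$. The variance of $Y$ is therefore at most $v=V(Pn+2\beta)$.

For $0<\theta<3/\sqrt V$, the Poisson moment formula gives

$$
\ln\mathbb E e^{-\theta(Y-n)}
=\int\left[(e^{-\theta w}-1+\theta w)\lambda_\ell+(e^{\theta w}-1-\theta w)\lambda_j\right]d^2x
\le\frac{v\theta^2}{2(1-\theta\sqrt V/3)}.
$$

The inequality follows by expanding the exponentials and using $r!\ge2\cdot3^{r-2}$ for $r\ge2$. Markov's inequality with $\theta=n/(v+n\sqrt V/3)$ yields

$$
\Pr(Y\le0)\le\exp\left[-\frac{n^2}{2v+\tfrac23n\sqrt V}\right].
$$

A sum over wrong frames proves Eq. (4). ∎

The same argument for a single frame and a deviation of $n/2$ gives the threshold exponent $n/(8V+4\sqrt V/3)$ when $P=1$ and $\beta=0$. This equals $n/76$ for $V=9$.

**Noise factor of the Airy function.** For Airy radius $r_A$,

$$
H=\frac2\pi\left(\arccos\nu-\nu\sqrt{1-\nu^2}\right),\qquad \nu=\frac{|q|}{q_c},\qquad q_c=\frac{7.663\,a}{r_A},
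$$

and $H=0$ for $\nu\ge1$. For $r_A=1.04$ μm we have $q_c=5.541$. Since $q_c>\sqrt2\pi$, $H$ is positive on $B$. Since $q_c<2\pi$, it vanishes at every nonzero reciprocal lattice vector, and Poisson summation gives $P=1$.

The function $H$ is the normalised overlap area of two discs, so it is log-concave by the Brunn–Minkowski inequality. Thus $H^{-2}$ is convex on $B$, and the trapezoidal rule in each coordinate overestimates its integral.

At $q=\pi(i,j)/4$ we have $\nu=0.14174\sqrt{i^2+j^2}$. The values of $H^{-2}$ are symmetric in $i,j$ and, rounded upwards, are:

| | $i=0$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $j=0$ | 1 | 1.49 | 2.42 | 4.43 | 9.84 |
| 1 | | 1.80 | 2.75 | 4.97 | 11.1 |
| 2 | | | 3.95 | 6.97 | 16.0 |
| 3 | | | | 12.5 | 30.8 |
| 4 | | | | | 95.0 |

With weights $(\tfrac12,1,1,1,\tfrac12)/4$ in each direction, $V\le142.8/16<9$.

**Proof of Theorem 3.** We first show that any operators $|f_j\rangle\langle f_j|$ with sum $Q\le1$ can be measured. The map

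$$
|\psi\rangle\mapsto\sum_j\langle f_j|\psi\rangle\,|j\rangle\ \oplus\ (1-Q)^{1/2}|\psi\rangle
$$

is an isometry into $s+d$ rotational levels. It extends to a unitary, which factorises into microwave rotations between adjacent levels. Reading the first $s$ levels then realises $E_j=F_j|f_j\rangle\langle f_j|$, with calibrated efficiencies $F_j>0$.

If $s\ge k$, take $f_j=u_j/\sqrt k$ for arbitrary unit vectors $u_1,\dots,u_k$. The probability of labels $1,\dots,r$ on $r\le k$ chosen sites is a known multiple of $\langle\bigotimes_{j\le r}|u_j\rangle\langle u_j|\rangle$. Rank-one projectors span the Hermitian operators, so these probabilities determine every required correlation.

If $s\ge d^2$, fix $d^2$ projectors $|u_j\rangle\langle u_j|$ that span the Hermitian operators and take $f_j=u_j/d$. Their tensor products span the observables on any set of sites. One setting therefore suffices for all $k$.

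Conversely, suppose that $r=s+1\le\min(k,d^2)$. Choose Hermitian operators $A_1,\dots,A_r$ on $\mathbb C^d$ with $\operatorname{tr}A_\alpha A_\gamma=\delta_{\alpha\gamma}$. Extend them to traceless operators on the full site,

$$
\tilde A_\alpha=A_\alpha-(\operatorname{tr}A_\alpha)|\varnothing\rangle\langle\varnothing|,
$$

where $|\varnothing\rangle$ is the empty state. On $r$ sites, define

$$
\Xi=\sum_{\pi}\operatorname{sgn}(\pi)\,\tilde A_{\pi(1)}\otimes\cdots\otimes\tilde A_{\pi(r)},\qquad
\varrho_\pm=\frac{1}{(d+1)^r}\pm\delta\,\Xi,
$$

where the sum runs over permutations. For small $\delta>0$, both $\varrho_\pm$ are density matrices. Leave all other sites empty.

For outcome operators $G_1,\dots,G_r$ on the $r$ sites, the two probabilities differ by

$$
2\delta\det[\operatorname{tr}\tilde A_\alpha G_i]_{\alpha,i}.
$$

Label $j$ contributes the column $c_j=(\operatorname{tr}A_\alpha E_j)_\alpha$. No signal contributes $-\sum_jc_j$, because each $\tilde A_\alpha$ is traceless. All $s+1$ columns lie in the span of $s$ vectors, so the determinant vanishes.

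Every setting therefore gives identical statistics for $\varrho_+$ and $\varrho_-$, and so does every adaptive series of settings. Yet their expectations of $A_1\otimes\cdots\otimes A_r$ differ by $2\delta$. ∎

**Spin-1/2 examples.** On an occupied site, the three outcome operators of a two-label readout sum to the identity. Their Bloch vectors sum to zero and are coplanar. The trace of $\chi$ against a product of these operators is proportional to the triple product of their Bloch vectors, and so vanishes. This proves the statement about $\rho_\pm$.

For four labels, take the known tetrahedral measurement [16],

$$
E_j=\tfrac14F_j(1+\mathbf v_j\cdot\boldsymbol\sigma),
$$

where $\mathbf v_j=(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. Assign the value $3v_j^\alpha/F_j$ to label $j$ and zero to no signal. Then

$$
\sum_j\frac{3v_j^\alpha}{F_j}E_j=\sigma^\alpha,\qquad
\sum_j\left(\frac{3v_j^\alpha}{F_j}\right)^2E_j\le\frac{3}{\min_jF_j}.
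$$

The values $1/F_j$ similarly estimate the occupation, with a smaller second moment. Taking tensor products gives the stated variance bound for any many-body state.

## Data availability

No experimental or simulated data were generated. All numbers follow from the displayed formulas, the cited inputs and the stated design values.
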